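\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{noitemsep,topsep=3pt,label=({\sf\roman*})}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sig}{\mathcal{S}}
\newcommand{\Op}{\mathcal{O}}
\newcommand{\Terms}{\mathfrak{T}(\Sig)}
\newcommand{\Nat}{\mathbf{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\re}{\mathsf{r}}
\newcommand{\Root}{\mathrm{R}}
\newcommand{\Dec}{\mathrm{D}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\dg}{\mathrm{dg}}
\newcommand{\ga}{\mathsf{a}}
\newcommand{\gb}{\mathsf{b}}
\newcommand{\gc}{\mathsf{c}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\tT}{\mathfrak{t}}
\newcommand{\tS}{\mathfrak{s}}
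\newcommand{\fF}{\mathfrak{f}}
\newcommand{\la}{\mathbf{a}}
\newcommand{\lb}{\mathbf{b}}
\newcommand{\lc}{\mathbf{c}}
\newcommand{\Pos}{\mathbb{A}_{\Sig}}
\newcommand{\Fin}{\mathbb{B}_{\Sig}}
\newcommand{\Leaf}{{\perp}}
\newcommand{\asum}{\mathbin{+\mkern-10mu+}}

\title{Rerooted alphabets and polynomial realizations\\
of natural Hopf algebras of operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Giraudo proved that forest-like alphabets give a polynomial realization of the natural
Hopf algebra of any free nonsymmetric operad. We give a short proof of this theorem. It
rests on rerooting, an operation which changes only the root relation of an alphabet and
commutes with the addition of a second alphabet. The alphabet doubling identity then
follows by one induction from the operadic definition of the coproduct, with no cuts or
restrictions of forests. We also recover the realization for quotient operads, and we
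show that a finite alphabet is enough when the signature is finite.
\end{abstract}

\section*{Introduction}
To realize a Hopf algebra by polynomials is to embed it in an algebra of polynomials so
that its coproduct is computed by evaluating on a sum of two alphabets. Totally ordered
alphabets do this for free quasi-symmetric functions~\cite{DHT02}. Quasi-ordered alphabets
do it for Hopf algebras of graphs~\cite{Foi19}, and alphabets with one binary relation for
the Connes--Kreimer family~\cite{FNT14}.

A nonsymmetric operad $\Op$ with a suitable grading and finiteness property has a
\emph{natural Hopf algebra} $\Nat(\Op)$, whose coproduct lists the factorizations of the
elements of $\Op$~\cite{vdL04,ML14,BG16}. For free operads, Giraudo constructed a
polynomial realization on \emph{forest-like alphabets}. The result is stated
in~\cite[Theorem~4.1]{Gir23} and proved in~\cite{Gir24}. That proof goes through a second
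description of the coproduct, by admissible sets of internal nodes. It follows in this
respect the pattern of~\cite{FNT14}, where the words on a sum of two alphabets are sorted
according to the cut of the forest that they determine.

We prove the same theorem, for every signature and every field, without this intermediate
step. The point is that the root relation of a forest-like alphabet is subject to no
axiom, so that we are free to move it. Let $A_{x,j}$ be the alphabet $A$ in which the roots
are now the letters allowed as $j$-th child of the letter $x$. For any $x \in A$, the sum
$\asum$ of alphabets satisfies
\begin{equation*}
    (A \asum B)_{x,j} = A_{x,j} \asum B.
\end{equation*}
Removing the root of a tree therefore turns the doubling identity into the same identity
for smaller trees and other alphabets. No subset of nodes has to be chosen, and no
subforest has to be formed and renumbered.

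Rerooting is modeled on Brzozowski's derivatives of languages~\cite{Brz64}, and the
induction is of the kind made familiar by the cocycle $B_+$ of Connes and
Kreimer~\cite{CK98}. The alphabets, the realization map, and the idea of recognizing a
forest from the positions of its nodes are Giraudo's~\cite{Gir23,Gir24}. Our injectivity
argument is that idea, reduced to reading one coefficient. Only definitions are taken from
these works.

Section~\ref{sec:definitions} fixes the definitions, and Section~\ref{sec:realization}
contains the whole proof of the theorem (Theorem~\ref{thm:main}). Two complements follow:
quotient operads in Section~\ref{sec:quotients} and finite alphabets in
Section~\ref{sec:finite}.

\medskip
{\it General notations and conventions.}
Throughout, $\K$ is a field, $\N = \{0, 1, \dots\}$, and $[n] = \{1, \dots, n\}$. We write
$A^*$ for the set of words on $A$, $\epsilon$ for the empty word, and $w_{|B}$ for the word
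left after erasing from $w$ the letters outside $B$. Noncommutative products are taken by
increasing index, and an empty product equals $1$.

\section{Natural Hopf algebras and alphabets} \label{sec:definitions}

\subsection{Terms and natural Hopf algebras}
A \emph{signature} is a set $\Sig$ in which each element $\g$ has an arity
$\ar(\g) \in \N$. It may be infinite, and arity $0$ is allowed. The \emph{terms} are built
from the leaf $\Leaf$ by forming $\g(\tT_1, \dots, \tT_n)$, where $\g \in \Sig$ has arity
$n$ and the $\tT_j$ are terms. We view them as planar trees with decorated internal nodes.
The arity of a term counts its leaves, and its degree $\dg$ counts its internal nodes. A
\emph{forest} is a word of terms, and it is \emph{reduced} if none of these terms is
$\Leaf$. The internal nodes of a forest $\fF$ are numbered $1, \dots, \dg(\fF)$ in
preorder, term after term, and $d(i)$ is the decoration of node $i$. In examples, $\ga$,
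$\gb$, and $\gc$ have arities $1$, $2$, and $3$.

The terms form the \emph{free operad} $\Terms$, with unit $\Leaf$. The composition
$\tS[\fF]$ of a term $\tS$ with a forest $\fF$ of $\ar(\tS)$ terms is given by
\begin{equation} \label{equ:composition}
    \Leaf[\tT] = \tT,
    \qquad
    \g(\tS_1, \dots, \tS_n)[\fF_1 \cdots \fF_n]
    = \g(\tS_1[\fF_1], \dots, \tS_n[\fF_n]),
\end{equation}
where $\fF_j$ consists of $\ar(\tS_j)$ terms.

Let $\Op$ be a nonsymmetric operad in which each element has finitely many factorizations
$o = o'[o_1 \cdots o_k]$. Suppose that $\Op$ has a degree in $\N$, additive under
composition and vanishing only on the unit. As an algebra, the \emph{natural Hopf algebra}
$\Nat(\Op)$ is free on the symbols $\E_o$, where $o$ is not the unit. Put $\E_o := 1$ when
$o$ is the unit, and $\E_{o_1 \cdots o_k} := \E_{o_1} \cdots \E_{o_k}$. The coproduct is
the algebra morphism such that
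\begin{equation} \label{equ:coproduct}
    \Delta(\E_o) = \sum_{o = o'[o_1 \cdots o_k]} \E_{o'} \otimes \E_{o_1 \cdots o_k}.
\end{equation}
In particular, $\Nat(\Terms)$ has as a basis the $\E_\fF$ with $\fF$ a reduced forest. For
instance, for $\tT = \gb(\Leaf, \ga(\Leaf))$,
\begin{equation} \label{equ:example_coproduct}
    \Delta(\E_\tT) = 1 \otimes \E_\tT
    + \E_{\gb(\Leaf, \Leaf)} \otimes \E_{\ga(\Leaf)} + \E_\tT \otimes 1.
\end{equation}

\subsection{Polynomial realizations}
For a set $A$, let $\K\langle A \rangle$ be the algebra of possibly infinite linear
combinations of words on $A$ of bounded length. In the same way, the possibly infinite
combinations of pairs $u \otimes v \in A^* \times B^*$ of bounded length form an algebra,
which contains $\K\langle A \rangle \otimes \K\langle B \rangle$. Let $\theta$ be the map
from $\K\langle A \sqcup B \rangle$ to this algebra defined word by word by
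$\theta(w) := w_{|A} \otimes w_{|B}$. It is well defined because a pair comes from finitely
many words. It is an algebra morphism because erasing letters commutes with concatenation.
In all the infinite sums below, each coefficient receives finitely many contributions.

A \emph{polynomial realization} of a graded Hopf algebra $\mathcal{H}$ consists of a class
of alphabets equipped with relations, an operation $\asum$ on this class which is the
disjoint union on the underlying sets, a map
$\re_A : \mathcal{H} \to \K\langle A \rangle$ for each alphabet $A$ of the class, and one
distinguished alphabet $\mathbb{A}$ of the class, such that
\begin{enumerate}
    \item \label{item:associative} $\asum$ is associative;
    \item \label{item:morphism} each $\re_A$ is a graded unital algebra morphism;
    \item \label{item:doubling}
    $\theta \circ \re_{A \asum B} = (\re_A \otimes \re_B) \circ \Delta$ for all $A$ and
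    $B$ (\emph{alphabet doubling});
    \item \label{item:injective} $\re_{\mathbb{A}}$ is injective.
\end{enumerate}
This is the definition of~\cite{Gir24}. The one of~\cite{Gir23} is weaker, as it asks
in~\ref{item:morphism} only for a graded linear map.

\subsection{Forest-like alphabets}
An \emph{$\Sig$-forest-like alphabet} is a set $A$ with a subset $\Root^A$ of
\emph{roots}, a subset $\Dec^A_\g$ for each $\g \in \Sig$, and a binary relation
$\prec^A_j$ for each $j \geqslant 1$. These data are arbitrary. The \emph{sum} $A \asum B$
is the set $A \sqcup B$, with roots $\Root^A \sqcup \Root^B$, with subsets
$\Dec^A_\g \sqcup \Dec^B_\g$, and with the relations
\begin{equation} \label{equ:sum}
    {\prec_j^{A \asum B}} := {\prec_j^A} \sqcup {\prec_j^B} \sqcup (A \times \Root^B).
\end{equation}

A word $x_1 \cdots x_{\dg(\fF)}$ on $A$ is \emph{$\fF$-compatible} if
$x_i \in \Dec^A_{d(i)}$ for every internal node $i$ of $\fF$, $x_i \in \Root^A$ whenever
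$i$ is a root of $\fF$, and $x_i \prec^A_j x_{i'}$ whenever the internal node $i'$ is the
$j$-th child of $i$. Let $\re_A(\fF)$ be the sum of the $\fF$-compatible words. Deleting
from $\fF$ its terms equal to $\Leaf$ does not change this sum, so
$\E_\fF \mapsto \re_A(\fF)$ defines a linear map
$\re_A : \Nat(\Terms) \to \K\langle A \rangle$.

The distinguished alphabet is $\Pos := \{\la_{\g, u} : \g \in \Sig,\ u \in \N^*\}$. We call
$u$ the \emph{address} of $\la_{\g, u}$. The roots are the letters with an address
$0^\ell$, $\ell \geqslant 0$. The subset $\Dec_\g$ consists of the letters with first index
$\g$. Finally, $\la_{\g, u} \prec_j \la_{\g', v}$ means that $v = u j 0^\ell$ for some
$\ell \geqslant 0$.

\section{Polynomial realization} \label{sec:realization}

\subsection{Rerooted alphabets}
Given a forest-like alphabet $A$, a letter $x \in A$, and $j \geqslant 1$, the
\emph{rerooted alphabet} $A_{x,j}$ is $A$ with its set of roots replaced by
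$\{y \in A : x \prec^A_j y\}$. For any forest-like alphabet $B$,
\begin{equation} \label{equ:rerooting}
    (A \asum B)_{x,j} = A_{x,j} \asum B \qquad (x \in A).
\end{equation}
Indeed, both sides have $\{y \in A : x \prec^A_j y\} \sqcup \Root^B$ as their set of roots,
and the rest of the structure of a sum does not involve the roots of its left summand.

\begin{Lemma} \label{lem:recursion}
    For any forest-like alphabet $A$, the map $\re_A$ is a graded unital algebra morphism,
    and for any term $\tT = \g(\tT_1, \dots, \tT_n)$,
    \begin{equation} \label{equ:recursion}
        \re_A(\tT) = \sum_{x \in \Root^A \cap \Dec^A_\g} x \prod_{j \in [n]}
        \re_{A_{x,j}}(\tT_j).
    \end{equation}
\end{Lemma}
\begin{proof}
    The words of $\re_A(\fF)$ have length $\dg(\fF)$, and $\re_A(\epsilon) = 1$. No
    compatibility condition links two different terms of a forest, so
    $\re_A(\fF \fF') = \re_A(\fF) \re_A(\fF')$.

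    A word of length $\dg(\tT)$ is uniquely of the form $x w_1 \cdots w_n$, with $w_j$ of
    length $\dg(\tT_j)$. It is $\tT$-compatible when $x \in \Root^A \cap \Dec^A_\g$ and
    each $w_j$ satisfies the decoration and edge conditions of $\tT_j$ and, if it is
    nonempty, begins with a letter $y$ such that $x \prec^A_j y$. The conditions on $w_j$
    say exactly that it is $\tT_j$-compatible on $A_{x,j}$.
\end{proof}

\subsection{Alphabet doubling}

\begin{Proposition} \label{prop:doubling}
    For any term $\tT$ and any forest-like alphabets $A$ and $B$,
    \begin{equation} \label{equ:doubling}
        \theta\bigl(\re_{A \asum B}(\tT)\bigr)
        = \sum_{\tT = \tS[\fF]} \re_A(\tS) \otimes \re_B(\fF).
    \end{equation}
\end{Proposition}
\begin{proof}
    We use induction on $\tT$, for all alphabets at once. If $\tT = \Leaf$, both sides
    equal $1 \otimes 1$. Let $\tT = \g(\tT_1, \dots, \tT_n)$. By~\eqref{equ:sum}, the
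    children of a node carrying a letter of $B$ also carry letters of $B$. Hence the
    compatible words beginning in $B$ sum to $\re_B(\tT)$. For those beginning in $A$,
    we use \eqref{equ:recursion} and~\eqref{equ:rerooting}, and get
    \begin{equation*}
        \re_{A \asum B}(\tT) = \re_B(\tT)
        + \sum_{x \in \Root^A \cap \Dec^A_\g} x \prod_{j \in [n]}
        \re_{A_{x,j} \asum B}(\tT_j).
    \end{equation*}
    Apply $\theta$ and the induction hypothesis, then expand the product and sum over $x$
    by~\eqref{equ:recursion}:
    \begin{align*}
        \theta\bigl(\re_{A \asum B}(\tT)\bigr)
        &= 1 \otimes \re_B(\tT)
        + \sum_{x \in \Root^A \cap \Dec^A_\g} (x \otimes 1) \prod_{j \in [n]} \;
        \sum_{\tT_j = \tS_j[\fF_j]} \re_{A_{x,j}}(\tS_j) \otimes \re_B(\fF_j) \\
        &= 1 \otimes \re_B(\tT)
        + \sum_{\tT_1 = \tS_1[\fF_1], \, \dots, \, \tT_n = \tS_n[\fF_n]}
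        \re_A\bigl(\g(\tS_1, \dots, \tS_n)\bigr) \otimes \re_B(\fF_1 \cdots \fF_n).
    \end{align*}
    By~\eqref{equ:composition}, this is the right side of~\eqref{equ:doubling}: the first
    summand corresponds to $\tS = \Leaf$, and the others to $\tS \ne \Leaf$.
\end{proof}

For instance, let $\tT = \gb(\Leaf, \ga(\Leaf))$. A compatible word $xy$ with $x \in B$
contributes to $1 \otimes \re_B(\tT)$. If $x \in A$, then $y$ is a root of
$A_{x,2} \asum B$, hence a root of $B$ or of $A_{x,2}$. These two cases give the other two
summands of~\eqref{equ:example_coproduct}.

\subsection{Injectivity}
The \emph{position} $p(i)$ of an internal node $i$ of a forest is $\epsilon$ if $i$ is a
root, and $p(i') j$ if $i$ is the $j$-th child of $i'$. For a reduced forest $\fF$, let
$m(\fF) := \prod_{i \in [\dg(\fF)]} \la_{d(i), p(i)}$. For instance,
\begin{equation}
    m\bigl(\gb(\Leaf, \ga(\Leaf)) \; \gc(\ga(\Leaf), \Leaf, \gb(\Leaf, \Leaf))\bigr)
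    = \la_{\gb, \epsilon} \, \la_{\ga, 2} \,
    \la_{\gc, \epsilon} \, \la_{\ga, 1} \, \la_{\gb, 3}.
\end{equation}

\begin{Proposition} \label{prop:coefficient}
    For any reduced forests $\fF$ and $\fF'$, the coefficient of $m(\fF')$ in
    $\re_{\Pos}(\fF)$ is $1$ if $\fF' = \fF$, and $0$ otherwise.
\end{Proposition}
\begin{proof}
    When addresses may not contain $0$, compatibility says that a root has address
    $\epsilon$ and that the $j$-th child of a node of address $u$ has address $uj$. So
    there is exactly one $\fF$-compatible word with no $0$ in its addresses, namely
    $m(\fF)$. Since $m(\fF')$ has no $0$ in its addresses, it remains to see that $m(\fF)$
    determines $\fF$. The letters of address $\epsilon$ show where the terms of $\fF$
    begin, and a term is determined by the positions and decorations of its internal
    nodes.
\end{proof}

\begin{Theorem}[Giraudo] \label{thm:main}
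    Let $\Sig$ be any signature. The $\Sig$-forest-like alphabets, with the sum $\asum$,
    the maps $\re_A$, and the distinguished alphabet $\Pos$, are a polynomial realization
    of $\Nat(\Terms)$.
\end{Theorem}
\begin{proof}
    In both bracketings of $A_1 \asum A_2 \asum A_3$, the unary relations are the unions
    of those of the summands, and $\prec_j$ is the union of the three relations
    $\prec_j^{A_p}$ and of the sets $A_p \times \Root^{A_q}$ with $p < q$. This
    gives~\ref{item:associative}. Lemma~\ref{lem:recursion} gives~\ref{item:morphism}. The
    two sides of~\ref{item:doubling} are thus algebra morphisms, and they agree on the
    generators $\E_\tT$ by Proposition~\ref{prop:doubling}. Finally, by
    Proposition~\ref{prop:coefficient}, the coefficient of $\E_\fF$ in any
    $z \in \Nat(\Terms)$ equals the coefficient of $m(\fF)$ in $\re_{\Pos}(z)$. This
    gives~\ref{item:injective}.
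\end{proof}

\section{Quotient operads} \label{sec:quotients}
The theorem passes to quotients of free operads through the embedding
of~\cite[Theorem~3.1]{Gir23} (see also~\cite{BG16}). We include the verification for
completeness. Let $\equiv$ be an operad congruence of $\Terms$ whose classes are finite and
consist of terms of equal degree, and let $\Op := \Terms/{\equiv}$. The degree descends to
$\Op$, and the unit of $\Op$ is the class $\{\Leaf\}$. Each factorization of a class lifts
to a factorization of one of its finitely many terms, so $\Nat(\Op)$ is defined. Let
$\phi : \Nat(\Op) \to \Nat(\Terms)$ be the graded algebra morphism such that
$\phi(\E_o) := \sum_{\tT \in o} \E_\tT$.

\begin{Proposition} \label{prop:quotient}
    The maps $\re_A \circ \phi$, with the distinguished alphabet $\Pos$, give a polynomial
    realization of $\Nat(\Op)$.
\end{Proposition}
\begin{proof}
    The map $\phi$ is injective, since it sends distinct basis elements to sums over
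    disjoint nonempty sets of reduced forests. Moreover, $\Delta(\phi(\E_o))$ is the sum of
    the $\E_\tS \otimes \E_{\tT_1 \cdots \tT_k}$ such that
    $\tS[\tT_1 \cdots \tT_k] \in o$. This condition depends only on the classes of $\tS$,
    $\tT_1$, \dots, $\tT_k$. Grouping the summands by these classes gives
    $(\phi \otimes \phi)(\Delta(\E_o))$. So $\phi$ commutes with the coproducts, and
    Theorem~\ref{thm:main} applies.
\end{proof}

\section{Finite alphabets} \label{sec:finite}
The alphabet $\Pos$ is infinite as soon as $\Sig$ is nonempty, but a much smaller one also
separates forests. Let $\Fin := \{\lb_{\g, J} : \g \in \Sig,\ J \subseteq [\ar(\g)]\}$.
Every letter is a root, $\Dec_\g$ consists of the letters with first index $\g$, and
$\lb_{\g, J} \prec_j y$ holds exactly when $j \in J$, whatever the letter $y$.

\begin{Proposition} \label{prop:finite}
    Theorem~\ref{thm:main} and Proposition~\ref{prop:quotient} remain true with $\Fin$ in
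    place of $\Pos$. In particular, if $\Sig$ is finite, then $\Nat(\Terms)$ is realized
    by polynomials of finite support in $\sum_{\g \in \Sig} 2^{\ar(\g)}$ variables.
\end{Proposition}
\begin{proof}
    Only the injectivity of $\re_{\Fin}$ needs a proof. Put
    $\lc_{\g, J} := \sum_{J \subseteq K \subseteq [\ar(\g)]} \lb_{\g, K}$. This change of
    variables is unitriangular for each $\g$, so distinct words in the $\lc_{\g, J}$ are
    linearly independent. For an internal node $i$ of a reduced forest $\fF$, let $J(i)$ be
    the set of the $j$ such that the $j$-th child of $i$ is internal. Compatibility asks
    only that the $i$-th letter be some $\lb_{d(i), K}$ with $K \supseteq J(i)$. Hence
    \begin{equation*}
        \re_{\Fin}(\fF) = \prod_{i \in [\dg(\fF)]} \lc_{d(i), J(i)}.
    \end{equation*}
    The sequence of the pairs $(d(i), J(i))$ is a decorated \L{}ukasiewicz code
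    (see~\cite[Section~5.3]{Sta99}), and it determines $\fF$. Indeed, insert the nodes in
    order, reserving the child slots $J(i)$ of each node $i$. Each node fills the leftmost
    reserved slot that is still vacant, or starts a new term if there is none.
\end{proof}

\section*{Open questions and future work}
Two questions are suggested by the above.
\begin{enumerate}[label={\bf (\arabic*)}]
    \item For a finite signature, what is the least size of a forest-like alphabet $A$
    such that $\re_A$ is injective? Proposition~\ref{prop:finite} gives an upper bound.
    \item For which quotients $\Op$ can the polynomials $\re_A(\phi(\E_o))$ be computed by
    a recursion like~\eqref{equ:recursion} inside $\Op$, without listing the terms of the
    class $o$?
\end{enumerate}

\end{document}
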